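\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RMC}{\mathsf{RMC}}
\newcommand{\Teich}{\mathscr{T}^d(\Sigma)}
\newcommand{\Curve}{\mathscr{C}(\Sigma)}
\newcommand{\Arc}{\mathscr{S}_{h}(\Sigma)}

\begin{document}

\title{The Roger-Yang curve algebra and Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

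\begin{abstract}
Roger and Yang conjectured that their algebra of loops and arcs on a punctured surface embeds in the algebra of smooth functions on the decorated Teichm\"uller space. Moon and Wong proved this for locally planar surfaces, and the general case was later obtained from cluster algebras and from quantum traces. We give a short elementary proof for all punctured surfaces of negative Euler characteristic. Up to a unit, each edge of a triangulation, or its square, is a sum of two disjoint loops, and a Dehn twist shows that such a sum is not a zero divisor. It follows that the curve algebra and its quantization are domains.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is the complement of a nonempty finite set in a closed connected oriented surface, and $\chi(\Sigma)<0$. Roger and Yang \cite{RY14} attached to $\Sigma$ a commutative algebra $\Curve$ of loops and arcs, a quantization $\Arc$ of it, and a Poisson homomorphism
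\[
	\Phi : \Curve \to C^{\infty}(\Teich)
\]
given by lambda-lengths on Penner's decorated Teichm\"uller space. To regard $\Arc$ as a quantization of $\Teich$, one needs to know that the skein relations account for all relations among these functions.

\subsection{Main results}

\begin{conjecture}[Roger-Yang \cite{RY14}]\label{conj:RY}
The map $\Phi$ is injective.
\end{conjecture}

Moon and Wong \cite{MW21} proved the conjecture for \emph{locally planar} surfaces. These are the surfaces, other than the three-punctured sphere, that can be triangulated with no cycle of one or two edges. We give a simpler proof of their results, which needs no such hypothesis.

\begin{theoremletter}\label{thm:A}
Suppose that the edges of some ideal triangulation of $\Sigma$ are not zero divisors in $\Curve$. Then $\Phi$ is injective.
\end{theoremletter}

\begin{theoremletter}\label{thm:B}
An edge of an ideal triangulation of $\Sigma$ is never a zero divisor in $\Curve$. Hence Conjecture~\ref{conj:RY} holds for every $\Sigma$.
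\end{theoremletter}

\begin{theoremletter}\label{thm:C}
For every $\Sigma$, the algebras $\Curve$ and $\Arc$ are domains.
\end{theoremletter}

The difficulty lies in Theorem~\ref{thm:B}, and its proof is our contribution. Theorem~\ref{thm:A} and the deduction of Theorem~\ref{thm:C} are due to Moon and Wong. We include their short proofs, so that no result of \cite{MW21} is assumed.

\subsection{Summary of the proof}

If an edge $e$ has both ends at a puncture $v$, then $ve=\gamma+\delta$ for two disjoint simple loops $\gamma$ and $\delta$. If $e$ joins distinct punctures $v$ and $w$, then $vwe^{2}$ has the same form. So $e\beta=0$ forces
\[
	\gamma^{n}\beta=(-\delta)^{n}\beta \qquad \text{for all } n\ge 0.
\]
Apart from some easy cases, there is a loop $\eta$ that crosses $\gamma$ and misses $\delta$. The multicurves occurring on the right then have bounded intersection with $\eta$. Those on the left do not unless $\beta=0$, because suitable polynomials in $\gamma$ act on leading terms as $\tau^{n}+\tau^{-n}$, where $\tau$ is the Dehn twist about $\gamma$.

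The main obstacle in \cite{MW21} is that the positive resolution of one term of $e\beta$ may cancel the negative resolution of another. Here that obstacle does not arise: for large $n$, the maps $\tau^{n}$ and $\tau^{-n}$ carry the finitely many leading terms of $\beta$ to disjoint sets.

\subsection{A remark about earlier work}

We know of three earlier proofs. The one in \cite{MW21} introduces corner coordinates for arcs, computes how multiplication by an edge changes them, and excludes total cancellation case by case. Moon and Wong later treated all surfaces \cite{MW24}, by means of an embedding of the cluster algebra of tagged arcs into $\Curve$. Bloomquist, Karuo and L\^e \cite{BKL23} showed that the skein algebra is a domain by constructing quantum traces for pairs of pants and gluing them along modified Dehn-Thurston coordinates. Their theorem also covers arbitrary ground domains and roots of unity, which we do not address.

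Our proof of Theorem~\ref{thm:B} uses no coordinates on multicurves and no auxiliary algebra. Beyond Roger and Yang's basis of $\Curve$ and textbook facts about curves, it rests on one computation in an annulus.

The ingredients have precedents. Leading terms are used to exclude zero divisors in skein algebras in \cite{Mul16, PS19} as well as in \cite{MW21}. Lemma~\ref{lem:chebyshev} is a leading-order form of a familiar computation with Chebyshev polynomials; compare the product-to-sum formula of Frohman and Gelca \cite{FG00} and the annulus calculations of L\^e \cite{Le15}. Charles and March\'e \cite{CM12} used twisting, in the form of twist flows, to prove that the trace functions of multicurves are linearly independent. The two monogon identities in the proof of Lemma~\ref{lem:edge} appear in \cite[Section 2]{MW24}.

\subsection{Structure of the paper}

Section~\ref{sec:background} contains the definitions and the quoted results about curves and $\Curve$. Section~\ref{sec:A} proves Theorem~\ref{thm:A}. Section~\ref{sec:loop} studies multiplication by a loop, and Section~\ref{sec:B} deduces Theorem~\ref{thm:B}. Section~\ref{sec:C} proves Theorem~\ref{thm:C}.

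\section{Background: curves, the curve algebra and lambda-lengths}\label{sec:background}

\subsection{Curves and intersection numbers}

Write $\Sigma=\overline{\Sigma}\setminus V$, where $V$ is the set of punctures. A \emph{generalized multicurve} is a finite union of immersed loops in $\Sigma$ and immersed arcs that run through $\Sigma$ and end in $V$. It is taken in general position and up to regular homotopy. A simple loop is \emph{trivial} if it bounds a disk with no puncture, a \emph{puncture loop} if it bounds a disk with one puncture, and \emph{essential} otherwise. A multicurve is \emph{reduced} if it has no crossings, its loops are essential, and at most one arc end lies at each puncture. Let $\RMC$ be the set of isotopy classes of reduced multicurves, including the empty one.

For an embedded multicurve $\alpha$ and a simple loop $\gamma$, let $i(\alpha,\gamma)$ be the least number of intersection points of transverse representatives. We use two standard facts, both seen by straightening curves to geodesics (see \cite[Section 1.2]{FM12}). A reduced multicurve is determined by the isotopy classes of its components, counted with multiplicity, and $i(\alpha,\gamma)$ is additive over the components of $\alpha$. We also use the following case of \cite[Proposition 3.4]{FM12}. If $b$, $\gamma$, $\eta$ are essential simple loops and $\tau$ is the Dehn twist about $\gamma$, then
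\begin{equation}\label{eqn:FM}
	i(\tau^{n}b,\eta)\ \ge\ n\, i(b,\gamma)\, i(\gamma,\eta)-i(b,\eta) \qquad (n\ge 1).
\end{equation}

\subsection{The curve algebra}

Let $R=\CC[v^{\pm1} : v\in V]$, with one variable for each puncture.

\begin{definition}[\cite{RY14}]\label{def:curve}
The \emph{curve algebra} $\Curve$ is the commutative $R$-algebra spanned by generalized multicurves, with union as the product, subject to these relations.
\begin{enumerate}
\item A multicurve with a crossing in $\Sigma$ is the sum of its two resolutions at that crossing.
\item If two arc ends meet at $v\in V$, then $v$ times the multicurve is the sum of the two multicurves obtained by joining these ends on either side of $v$.
\item A trivial loop equals $-2$.
\item A puncture loop equals $2$.
\end{enumerate}
\end{definition}

\begin{proposition}[{\cite[Theorem 2.4 and Section 2.2]{RY14}}]\label{prop:basis}
The set $\RMC$ is a basis of $\Curve$ over $R$.
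\end{proposition}

The next lemma lets us trade edges for loops.

\begin{lemma}\label{lem:edge}
An arc bounding an unpunctured monogon is zero in $\Curve$. Moreover, for every arc $e$ without crossings in $\Sigma$ there are disjoint simple loops $\gamma$ and $\delta$ such that
\[
	\gamma+\delta=
	\begin{cases}
	v\,e & \text{if both ends of $e$ are at $v$,}\\
	vw\,e^{2} & \text{if $e$ joins distinct punctures $v$ and $w$.}
	\end{cases}
\]
\end{lemma}

\begin{proof}
If both ends of $e$ are at $v$, relation (2) says that $ve$ is the sum of the two boundary loops of a thin annulus around $e$ in $\overline{\Sigma}$. When $e$ bounds an unpunctured monogon, this sum is $-2+2=0$.

If $e$ joins $v\ne w$, apply relation (2) at $w$ to two parallel copies of $e$. One resolution bounds an unpunctured monogon and vanishes. The other is an arc $\ell$ from $v$ to $v$ that encloses $w$. Thus $we^{2}=\ell$, and the first case applies to $\ell$.
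\end{proof}

\subsection{Decorated Teichm\"uller space}

A point of $\Teich$ is an isotopy class of complete finite-area hyperbolic metrics on $\Sigma$ with a horocycle at each puncture. The \emph{lambda-length} of an arc is $\exp(l/2)$, where $l$ is the signed length of its geodesic representative between the horocycles. Fix an ideal triangulation of $\Sigma$, possibly with self-folded triangles. Let $e_{1},\dots,e_{r}$ be its edges and $\lambda_{1},\dots,\lambda_{r}$ their lambda-lengths. We need only the following two facts.

\begin{theorem}[{\cite[Theorem 3.1]{Pen87}}]
The map $(\lambda_{1},\dots,\lambda_{r}):\Teich\to\RR_{>0}^{r}$ is a homeomorphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4]{RY14}}]
The map $\Phi$ is a homomorphism of $\CC$-algebras, and $\Phi(e_{j})=\lambda_{j}$ for every $j$.
\end{theorem}

A polynomial that vanishes on $\RR_{>0}^{r}$ is zero. So for every polynomial $P$ with complex coefficients,
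\begin{equation}\label{eqn:independent}
	\Phi\bigl(P(e_{1},\dots,e_{r})\bigr)=0 \quad\Longrightarrow\quad P=0.
\end{equation}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

The following lemma is essentially \cite[Lemma 3.18]{RY14}.

\begin{lemma}\label{lem:clear}
For every $\beta\in\Curve$ there is a product $u$ of edges and puncture variables such that $u\beta$ is a polynomial in the edges with complex coefficients.
\end{lemma}

\begin{proof}
The elements $\beta$ with this property form an $R$-subalgebra $B$, and $e_{j}\beta\in B$ implies $\beta\in B$. It suffices to show that $B$ contains every generalized multicurve $\alpha$ transverse to the edges. We induct on the number $N$ of points of $\Sigma$ at which $\alpha$ crosses an edge.

Let $N=0$. By relation (1) we may assume that $\alpha$ has no crossings in $\Sigma$. Each of its loops and arcs lies in a single triangle. It is therefore a trivial loop, an arc isotopic to an edge, or an arc bounding an unpunctured monogon. All of these lie in $B$, the last by Lemma~\ref{lem:edge}.

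Let $N>0$, and let $\alpha$ cross the edge $e$ at $p$. Resolving at $p$ gives $e\alpha=\alpha'+\alpha''$. In each term, the two strands of $\alpha$ arriving at $p$ continue along the two halves of $e$. Push each half off $e$, to the side from which its strand arrives. Then $\alpha'$ and $\alpha''$ each cross the edges $N-1$ times. Hence $e\alpha\in B$, and so $\alpha\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Phi(\beta)=0$, and write $u\beta=P(e_{1},\dots,e_{r})$ as in Lemma~\ref{lem:clear}. By \eqref{eqn:independent} we have $P=0$, so $u\beta=0$. No factor of $u$ is a zero divisor, so $\beta=0$.
\end{proof}

\section{Multiplication by a loop}\label{sec:loop}

In this section $\gamma$ is an essential simple loop and $\tau$ is the Dehn twist about it. The twist permutes $\RMC$ and preserves $i(\,\cdot\,,\gamma)$.

\subsection{Degree and leading terms}

\begin{definition}
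Let $\eta$ be a simple loop. For $\beta=\sum_{\alpha\in\RMC}c_{\alpha}\alpha$ with $c_{\alpha}\in R$, set
\[
	\deg_{\eta}\beta=\max\{\,i(\alpha,\eta) : c_{\alpha}\ne0\,\},
\]
with $\deg_{\eta}0=-\infty$. This is well defined by Proposition~\ref{prop:basis}.
\end{definition}

\begin{observation}\label{obs:degree}
A multicurve that crosses $\eta$ in $k$ points has $\deg_{\eta}\le k$. If a simple loop $\delta$ can be isotoped off $\eta$, then $\deg_{\eta}(\delta\beta)\le\deg_{\eta}\beta$ for all $\beta\in\Curve$.
\end{observation}

Indeed, a multicurve is expanded in the basis by resolving it in small disks away from $\eta$ and replacing inessential loops by scalars. Neither step adds intersections with $\eta$. The second claim is the first applied to $\delta\cup\alpha$, for each term $\alpha$ of $\beta$ drawn to meet $\eta$ minimally.

Define the Chebyshev polynomials by $T_{0}=2$, $T_{1}=z$ and $T_{m+1}=zT_{m}-T_{m-1}$.

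\begin{lemma}\label{lem:chebyshev}
Let $\alpha\in\RMC$ with $k=i(\alpha,\gamma)\ge1$, and write $\equiv$ for equality modulo elements with $\deg_{\gamma}<k$. Then for all $n\ge0$,
\[
	T_{nk}(\gamma)\,\alpha\ \equiv\ \tau^{n}\alpha+\tau^{-n}\alpha .
\]
\end{lemma}

\begin{proof}
Choose an annulus $(\RR/k\ZZ)\times[0,1]$ with core $\gamma$ that meets $\alpha$ in the $k$ segments $\{s\}\times[0,1]$, $s\in\ZZ/k\ZZ$. For $j\in\ZZ$, let $\alpha_{j}$ be obtained from $\alpha$ by replacing these with the slanted segments $t\mapsto(s+jt,t)$. Then $\alpha_{0}=\alpha$ and, with the circle suitably oriented, $\alpha_{\pm nk}=\tau^{\pm n}\alpha$.

Resolve the $k$ crossings of $\gamma\cup\alpha_{j}$. At each one, the strand coming from below turns either right or left. If all turn right we obtain $\alpha_{j+1}$, and if all turn left we obtain $\alpha_{j-1}$. In any other resolution, two neighboring strands turn toward each other and are joined. The annulus then contains $k$ disjoint arcs, of which fewer than $k$ run from bottom to top. After an isotopy, such a resolution meets $\gamma$ fewer than $k$ times. By Observation~\ref{obs:degree},
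\[
	\gamma\,\alpha_{j}\equiv\alpha_{j+1}+\alpha_{j-1}.
\]
Since $\gamma$ can be isotoped off itself, multiplication by $\gamma$ respects $\equiv$. The recursion for $T_{m}$ now gives $T_{m}(\gamma)\alpha\equiv\alpha_{m}+\alpha_{-m}$ by induction on $m$. Take $m=nk$.
\end{proof}

\subsection{Growth of the degree}

Let $\eta$ be a simple loop with $i(\gamma,\eta)>0$.

\begin{lemma}\label{lem:twist}
If $\alpha\in\RMC$ and $i(\alpha,\gamma)>0$, then $i(\tau^{n}\alpha,\eta)\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Some component $a$ of $\alpha$ has $i(a,\gamma)>0$, and it suffices to treat $a$. If $a$ is a loop, use \eqref{eqn:FM}.

If $a$ is an arc, its endpoints are distinct, so a thin neighborhood of $a$ is a twice-punctured disk $D$. Let $b=\partial D$. Every essential simple loop in $D$ is parallel to $b$. So if $\gamma$ could be isotoped off $b$, it could be isotoped off $D$, and hence off $a$. Therefore $i(b,\gamma)>0$. Since $\tau^{n}b$ bounds a thin neighborhood of $\tau^{n}a$, we have $2\,i(\tau^{n}a,\eta)\ge i(\tau^{n}b,\eta)$, and this tends to infinity by \eqref{eqn:FM}.
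\end{proof}

\begin{proposition}\label{prop:growth}
For every nonzero $\beta\in\Curve$, the sequence $\deg_{\eta}(\gamma^{n}\beta)$ is not bounded above.
\end{proposition}

\begin{proof}
Write $\beta=\sum c_{\alpha}\alpha$ in the basis $\RMC$. Let $k=\deg_{\gamma}\beta$, and let $S$ be the finite nonempty set of those $\alpha$ with $c_{\alpha}\ne0$ and $i(\alpha,\gamma)=k$.

If $k=0$, then $\gamma^{n}\beta=\sum_{\alpha\in S}c_{\alpha}\gamma^{n}\alpha$. The products $\gamma^{n}\alpha$ are distinct reduced multicurves, each containing $n$ copies of $\gamma$. Thus $\deg_{\eta}(\gamma^{n}\beta)\ge n$.

If $k\ge1$, Lemma~\ref{lem:chebyshev} and Observation~\ref{obs:degree} give
\[
	T_{nk}(\gamma)\,\beta\ \equiv\ \sum_{\alpha\in S}c_{\alpha}\,(\tau^{n}\alpha+\tau^{-n}\alpha),
\]
and every multicurve on the right is a basis element with $\deg_{\gamma}=k$. Fix $\alpha\in S$. For large $n$, Lemma~\ref{lem:twist} shows that $\tau^{2n}\alpha\notin S$, that is, $\tau^{n}\alpha\notin\tau^{-n}S$. Then $\tau^{n}\alpha$ has coefficient $c_{\alpha}\neq 0$ in $T_{nk}(\gamma)\beta$, so
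\[
	\deg_{\eta}\bigl(T_{nk}(\gamma)\beta\bigr)\ \ge\ i(\tau^{n}\alpha,\eta)\ \longrightarrow\ \infty .
\]
Each $T_{nk}(\gamma)\beta$ is a linear combination of the elements $\gamma^{m}\beta$, so their degrees cannot be bounded above.
\end{proof}

\section{Edges are not zero divisors}\label{sec:B}

\begin{proposition}\label{prop:sum}
Let $\gamma$ and $\delta$ be disjoint simple loops with $\gamma+\delta\ne0$ in $\Curve$. Then $\gamma+\delta$ is not a zero divisor.
\end{proposition}

\begin{proof}
If neither loop is essential, $\gamma+\delta$ is a nonzero complex number. So assume that $\gamma$ is essential. Choose a pants decomposition containing $\gamma$, and also containing $\delta$ if $\delta$ is essential and not isotopic to $\gamma$. Cutting along its curves other than $\gamma$ leaves $\gamma$ in a one-holed torus or a four-holed sphere, where punctures count as holes. In that piece, choose a simple loop $\eta$ with $i(\gamma,\eta)>0$.

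Suppose that $(\gamma+\delta)\beta=0$. If $\delta$ is isotopic to $\gamma$, then $\gamma\beta=0$. Otherwise $\delta$ is a scalar or is disjoint from $\eta$, and $\gamma^{n}\beta=(-\delta)^{n}\beta$. In every case, Observation~\ref{obs:degree} gives $\deg_{\eta}(\gamma^{n}\beta)\le\deg_{\eta}\beta$ for all $n$. By Proposition~\ref{prop:growth}, $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $e$ be an edge. By Lemma~\ref{lem:edge}, a unit multiple of $e$ or of $e^{2}$ is a sum $\gamma+\delta$ of two disjoint simple loops. This sum is nonzero, because $\Phi(e)$ is a positive function. If $e\beta=0$, then $(\gamma+\delta)\beta=0$, and Proposition~\ref{prop:sum} gives $\beta=0$. The injectivity of $\Phi$ now follows from Theorem~\ref{thm:A}.
\end{proof}

\section{Integrality of the curve and skein algebras}\label{sec:C}

The skein algebra $\Arc$ is the $\CC[[h]]$-algebra built from framed loops and arcs in $\Sigma\times[0,1]$ and central variables $v^{\pm1}$, with stacking as the product. Its relations deform those of Definition~\ref{def:curve}. With $q=e^{h/4}$, the two resolutions receive the coefficients $q^{\pm1}$ in (1) and $q^{\pm1/2}$ in (2), and the values in (3) and (4) become $-q^{2}-q^{-2}$ and $q+q^{-1}$. We need one property of it.

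\begin{theorem}[{\cite[Theorem 2.4 and Section 2.2]{RY14}}]\label{thm:free}
Expansion in reduced multicurves is an isomorphism $\Arc\cong\Curve[[h]]$ of $\CC[[h]]$-modules, and it induces an algebra isomorphism $\Arc/h\Arc\cong\Curve$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\beta_{1},\beta_{2}\in\Curve$ be nonzero, and write $u_{j}\beta_{j}=P_{j}(e_{1},\dots,e_{r})$ as in Lemma~\ref{lem:clear}. By Theorem~\ref{thm:B}, the polynomials $P_{1}$ and $P_{2}$ are nonzero, and hence so is $P_{1}P_{2}$. By \eqref{eqn:independent}, $u_{1}u_{2}\beta_{1}\beta_{2}\ne0$. Thus $\Curve$ is a domain.

By Theorem~\ref{thm:free}, two nonzero elements of $\Arc$ can be written as $h^{a}x$ and $h^{b}y$, where $x$ and $y$ have nonzero images in $\Curve$. Then $xy$ has nonzero image too. Since $\Arc$ has no $h$-torsion, $h^{a+b}xy\ne0$.
\end{proof}

The version of the skein algebra defined over $\ZZ[q^{\pm1/2}][v^{\pm1}:v\in V]$ is also a domain. It is spanned by the reduced multicurves, which are linearly independent in $\Arc$, and so it is a subring of $\Arc$.

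\end{document}
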